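\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\lt}[1]{\mathtt{#1}}
\title{Quick Matching of Regular Expressions with Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the problem of matching a text of length $n$ against a regular expression with counting, such as $(\lt{a}|\lt{aa}|\lt{ab})\{500,900\}$. It has been open for two decades whether this can be done in time linear in $n$ without paying for the magnitude $K$ of the repetition bounds. For every expression of size $m$ whose counting operators are not nested, we give a deterministic $O(nm^2(m+\log K)\log K)$ time algorithm. This is linear in the text and polynomial in the written length of the expression, whereas the known general bound is $O(nmK)$. For nested counting the answer is negative under the $k$-Cycle Hypothesis: two levels already require $n^{2-o(1)}$ time for expressions of constant size, and our algorithm attains this exponent. The algorithm is a recursive form of the ``bundling'' technique that Schieber and Sitaraman introduced for scheduling. It also recognizes every one-counter language in $O(n\log^2n)$ time, improving a quadratic bound from 1975, and every nondeterministic real-time $k$-counter language in $O(n^k\log^2n)$ time. The exponent $k$ is optimal under SETH.
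\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{regular expression with counting}, or \emph{pattern}, is built with union, concatenation, star, and the counting operator $S\{\ell,u\}$, which stands for at least $\ell$ and at most $u$ repetitions of $S$. We write $S\{\ell\}$ for $S\{\ell,\ell\}$. In the matching problem we are given a pattern and a text of length $n$, and must decide whether the text belongs to the language of the pattern. Let $m$ be the number of nodes in the syntax tree of the pattern, and let $K\ge2$ be an upper bound on its finite repetition bounds. The bounds are written in binary, so $K$ may be exponential in the length of the pattern. The \emph{depth} of a pattern is the largest number of counting operators on a root-to-leaf path. A pattern of depth at most one is \emph{flat}. Stars may occur anywhere in a flat pattern.

Flat patterns of constant size can already express numerical problems. Let $v_1,\ldots,v_t$ be the characteristic strings of sets $X_1,\ldots,X_t$ of positive integers, and match the text $v_1\#v_2\#\cdots v_t\#$ against
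\begin{equation}\label{eq:example}
\big(\,\lt0\mid\lt1\mid\lt1(\lt0|\lt1)^*\#\,\big)\{r\}.
\end{equation}
A match selects one $\lt1$ in each $v_j$, and selecting position $x$ uses $x$ repetitions. So the text matches exactly when $r=x_1+\cdots+x_t$ for some $x_j\in X_j$. With sets of size two this is Subset Sum with the input in unary.

Without counting, Thompson's algorithm~\cite{T68} runs in $O(nm)$ time. Backurs and Indyk~\cite{BI16} showed that no polynomial improvement is possible under the Strong Exponential Time Hypothesis (SETH). With counting the problem remains polynomial~\cite{KT03}, but writing out the repetitions of a flat pattern gives $O(nmK)$ time, which is quadratic in $n$ for large bounds. This cost exposes practical matchers to denial-of-service attacks~\cite{THH22}. Bille and Thorup~\cite{BT10} avoided it when only letter classes are counted. Turo\v{n}ov\'a et al.~\cite{THL20} introduced counting-set automata, and Le Glaunec et al.~\cite{LKM23} used automata with bit vectors. The closest result is by Hol\'ik et al.~\cite{HSTV23}. They describe matching in time linear in the text and independent of the bounds as a problem that has been open for at least two decades. They solve it for flat patterns that are \emph{synchronizing}, which roughly means that the matched word determines the number of repetitions. Pattern~\eqref{eq:example} is not of this kind. For arbitrary flat patterns we know of no earlier polynomial improvement on $O(nmK)$, even for constant $m$.

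The natural approach is to maintain the set of possible repetition counts, and to look for a data structure that updates it quickly after each letter. This works when all counts advance together, as they also do in timed automata with one clock~\cite{GMPPR22}. In general, however, one letter may require the union of a large set with a shifted copy of another. We avoid updating most counts at most letters, and match every flat pattern in
\[
O\big(nm^2(m+\log K)\log K\big)
\]
time. A dependence on the bounds remains, but only through their number of digits. If the counted subexpressions have constant size, the time is $O(nm\log^2K)$. For depth $h$ the time is multiplied by $K^{h-1}$. We prove that the extra factor at depth two is necessary under the $k$-Cycle Hypothesis. Under that hypothesis, then, time linear in the text and polynomial in the length of the pattern is achievable at depth one and at no larger depth.

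The algorithm simulates an arbitrary nondeterministic automaton with $k$ counters that makes one move per letter. Direct simulation takes $O(n^{k+1})$ time. For one-counter languages, a classical subfamily of the context-free languages, the quadratic bound appears in a 1975 paper of Greibach~\cite{G75}, and we know of no polynomial improvement since. We obtain $O(n^k\log^2n)$ time for every $k$, and show that the exponent is optimal under SETH.

The key idea is due to Schieber and Sitaraman~\cite{SS23}, who used it to minimize tardy processing time on a single machine. They group consecutive due dates into bundles of small total processing time. A partial schedule that ends well before the due dates of a bundle cannot violate them, so one sumset extends all such schedules across the whole bundle. Only a short window next to the due dates needs a more expensive computation. (Fischer and Wennmann~\cite{FW25} later solved that scheduling problem in near-linear time by another method.) Here letters take the place of jobs, and repetition bounds take the place of due dates. We handle the window by bundling again, and we keep a small summary of the postponed counts so that matches are reported after every letter. Similar recursions appear in on-line multiplication~\cite{FS74} and in FFT algorithms for linear stencils with a boundary~\cite{ACD21}.

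Section~\ref{sec:prelim} fixes notation and recalls the tools we need. Section~\ref{sec:alg} gives the algorithm, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}
\label{sec:prelim}
The text is $w=w_1\cdots w_n$ with $n\ge1$. For an interval $I$ of positions, $w_I$ is the corresponding factor. We work on a word RAM with words of $\Theta(\log(n+m))$ bits.

The leaves of a pattern are the empty word $\lambda$ and letter classes, and membership in a class can be tested in constant time. The language of $S$ is denoted $\calL(S)$. For $0\le\ell\le u$ and $1\le u\le\infty$ we set $\calL(S\{\ell,u\})=\bigcup_{\ell\le j\le u}\calL(S)^j$. All powers $\calL(S)^j$ with $j\ge n+1$ contain the same words of length at most $n$. Indeed, they contain none if $\lambda\notin\calL(S)$, and otherwise empty factors can be added or removed. We therefore replace larger finite bounds by $n+1$ while reading the pattern, and assume $K\le n+1$.

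We use two classical constructions for an expression $S$ without counting. Thompson's construction~\cite{T68} gives, in linear time, an equivalent automaton of linear size with one edge for each leaf and with all other edges labeled $\lambda$. Glushkov's construction~\cite{G61} gives, in at most cubic time, sets First and Last of class leaves and a set Follow of pairs of class leaves, with the following property. A nonempty word $v_1\cdots v_t$ is in $\calL(S)$ if and only if there are leaves $p_1,\ldots,p_t$ such that $p_1\in\mathrm{First}$, $p_t\in\mathrm{Last}$, each $(p_j,p_{j+1})$ is in Follow, and each $v_j$ is in the class of $p_j$.

A \emph{counter automaton} has a set $Q$ of $s$ states, an initial state $q_0$, $k$ integer counters, and a set $D\subset\Z$ of \emph{thresholds} with $0\in D$. Throughout, $k$ and $|D|$ are constants, although the thresholds themselves may be large. The \emph{type} $\tau(x)$ of a vector $x\in\Z^k$ records, for each coordinate $j$ and each $d\in D$, whether $x_j<d$, $x_j=d$, or $x_j>d$. There are $O(1)$ types. A \emph{configuration} is a pair $(p,x)\in Q\times\Z^k$. A transition is a tuple $(p,\sigma,\tau,y,q)$, where $\sigma$ is a letter and $y\in\{-1,0,1\}^k$. It leads from $(p,x)$ to $(q,x+y)$ on reading $\sigma$, provided that $\tau(x)=\tau$. Each letter has $O(s^2)$ transitions, and we assume that they can be listed in $O(s^2)$ time.

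For a set $T$ of configurations, let $\delta(T,I)$ be the set reachable from $T$ by reading $w_I$. This operation distributes over unions. Let $C_0=\{(q_0,\mathbf0)\}$ and $C_i=\delta(C_0,\{1,\ldots,i\})$. The \emph{shadow} of $T$ is
\[
\sh(T)=\{(p,\tau(x)):(p,x)\in T\}.
\]
Acceptance is specified by a set $F$ of pairs of a state and a type. The prefix $w_1\cdots w_i$ is accepted if $\sh(C_i)\cap F\ne\emptyset$.

For an automaton, $K$ denotes a given number with $2\le K\le n+1$ such that all thresholds, and all counter values in $C_0,\ldots,C_n$, lie in $[-K,K]$. An \emph{on-line simulation} is given $n$ and $K$, and reports whether $w_1\cdots w_i$ is accepted before it reads $w_{i+1}$. Algorithm~\ref{alg:direct} is the direct one.

\begin{algorithm}[!ht]
\caption{The $O(nK^ks^2)$ time simulation}
\label{alg:direct}
\begin{algorithmic}[1]
\State Let $T=\{(q_0,\mathbf0)\}$.
\For{$i=1,\ldots,n$}
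  \State Read $w_i$ and let $T=\delta(T,\{i\})$.
  \State Report whether $\sh(T)\cap F\ne\emptyset$.
\EndFor
\end{algorithmic}
\end{algorithm}

The \emph{sumset} of $X,Y\subset\Z^k$ is $X\oplus Y=\{x+y:x\in X,\ y\in Y\}$. Suppose that $X$ and $Y$ lie in boxes whose sum has at most $V\ge2$ integer points. Numbering points in mixed radix turns the sumset into a product of polynomials of degree less than $V$, which the FFT computes in $O(V\log V)$ time~\cite{AHU74}. Given two $s\times s$ matrices of subsets of these boxes, all the sets $\bigcup_rX[p,r]\oplus Y[r,q]$ can be computed in $O(s^2V\log V+s^3V)$ time. To do so, transform every entry, multiply the two matrices at each evaluation point, and transform back.

\section{The Algorithm}
\label{sec:alg}
Let $L_0$ be the smallest power of two that is at least $K$. Pad the text with a letter that has no transitions until its length is a multiple of $L_0$. The length remains $O(n)$, and reports at the added positions are ignored. Cut the positions into consecutive intervals of length $L_0$. These are the \emph{top bundles}. The two halves of a bundle of length greater than one are again \emph{bundles}.

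The \emph{margin} of a vector $x$, and of a configuration $(p,x)$, is $\min_{j}\min_{d\in D}|x_j-d|$. One transition changes the margin by at most one. A configuration is \emph{red} for a bundle $I$ if its margin is at most $|I|$, and \emph{blue} for $I$ otherwise.

Each bundle $I$ has a table $M(I)$. Consider the sequences of transitions that lead from state $p$ to state $q$, read $w_I$, and all carry the type $\tau$. The entry $M(I)[\tau,p,q]\subseteq[-|I|,|I|]^k$ is the set of total counter changes of these sequences. This definition does not refer to actual counter values. If $I$ has halves $I_1$ and $I_2$, then splitting a sequence in the middle gives
\begin{equation}\label{eq:table}
M(I)[\tau,p,q]=\bigcup_{r\in Q}M(I_1)[\tau,p,r]\oplus M(I_2)[\tau,r,q].
\end{equation}
The table acts on a set $B$ of configurations and on a shadow $Z$ by
\begin{align*}
B\oplus M(I)&=\{(q,x+y):(p,x)\in B,\ y\in M(I)[\tau(x),p,q]\},\\
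Z\cdot M(I)&=\{(q,\tau):(p,\tau)\in Z,\ M(I)[\tau,p,q]\ne\emptyset\}.
\end{align*}

\begin{lemma}\label{lem:blue}
If every configuration in $B$ is blue for $I$, then $\delta(B,I)=B\oplus M(I)$ and $\sh(\delta(B,I))=\sh(B)\cdot M(I)$.
\end{lemma}
\begin{proof}
Let $(p,x)\in B$. Each coordinate of $x$ is more than $|I|$ away from every threshold, and changes by at most $|I|$ while $w_I$ is read. Hence the counter vector has type $\tau(x)$ at every step, including the end. It follows that a sequence of transitions that starts in $p$ and reads $w_I$ can be executed from $(p,x)$ if and only if all its transitions carry the type $\tau(x)$. This proves the first identity. The second follows because the final vector also has type $\tau(x)$.
\end{proof}

Algorithm~\ref{alg:solve} replaces the single steps of Algorithm~\ref{alg:direct} by steps over bundles. In each bundle the red configurations are passed to the two halves. The blue ones are set aside and are moved by sumsets after the bundle has been read. In the meantime the parameter $Z$ tracks their shadow, which suffices to report acceptance.

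\begin{algorithm}[!ht]
\caption{\textsc{Simulate}$(w)$}
\label{alg:solve}
\begin{algorithmic}[1]
\State Let $T=\{(q_0,\mathbf0)\}$.
\For{each top bundle $I$, from left to right}
  \State Let $(T,M(I))=\textsc{Advance}(I,T,\emptyset)$. \label{line:top}
\EndFor
\Statex
\Procedure{Advance}{$I,T,Z$}
  \If{$I=\{i\}$}
    \State Read $w_i$. Compute $M(I)$ and $T'=\delta(T,I)$ directly.
    \State Report whether $\sh(T')\cup(Z\cdot M(I))$ intersects $F$. \label{line:report}
    \State \Return $(T',M(I))$
  \EndIf
  \State Let $I_1$ and $I_2$ be the left and right halves of $I$.
  \State Let $B$ be the set of configurations in $T$ that are blue for $I$.
  \State Let $Z'=Z\cup\sh(B)$.
  \State Let $(T_1,M(I_1))=\textsc{Advance}(I_1,\,T\setminus B,\,Z')$. \label{line:left}
  \State Let $(T_2,M(I_2))=\textsc{Advance}(I_2,\,T_1,\,Z'\cdot M(I_1))$. \label{line:right}
  \State Compute $M(I)$ by~\eqref{eq:table}. \label{line:table}
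  \State \Return $\big(T_2\cup(B\oplus M(I)),\,M(I)\big)$ \label{line:merge}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
Algorithm \textsc{Simulate} is a correct on-line simulation of the automaton.
\end{theorem}
\begin{proof}
Let $I=\{i+1,\ldots,i+L\}$. Say that a call $\textsc{Advance}(I,T,Z)$ is \emph{valid} if there is a set $U$ of configurations, all blue for $I$, such that
\[
C_i=T\cup U\qquad\text{and}\qquad Z=\sh(U).
\]
We prove three statements about a valid call by induction on $L$. It reads $w_I$ from left to right and reports correctly after each letter. Its recursive calls are valid. It returns $\delta(T,I)$ and $M(I)$.

\noindent\textbf{Case 1:} $L=1$. The returned values are computed directly. We have $C_{i+1}=T'\cup\delta(U,I)$, so Lemma~\ref{lem:blue} gives $\sh(C_{i+1})=\sh(T')\cup(Z\cdot M(I))$. The report in Line~\ref{line:report} is therefore correct.

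\noindent\textbf{Case 2:} $L>1$. Let $U'=U\cup B$. Every margin in $U'$ exceeds $L$, and we have $C_i=(T\setminus B)\cup U'$ and $Z'=\sh(U')$. So the call in Line~\ref{line:left} is valid, and by induction $T_1=\delta(T\setminus B,I_1)$. Consequently,
\[
C_{i+L/2}=T_1\cup\delta(U',I_1).
\]
Every margin in $\delta(U',I_1)$ exceeds $L-L/2$, so these configurations are blue for $I_2$. By Lemma~\ref{lem:blue} their shadow is $Z'\cdot M(I_1)$. Thus the call in Line~\ref{line:right} is also valid, and $T_2=\delta(T\setminus B,I)$. The two calls make all the reports for $I$ correctly and in order. Line~\ref{line:table} is correct by~\eqref{eq:table}. Finally, $B\oplus M(I)=\delta(B,I)$ by Lemma~\ref{lem:blue}, so Line~\ref{line:merge} returns $\delta(T,I)$.

The first call in Line~\ref{line:top} is valid with $U=\emptyset$. It returns $C_{L_0}$, so the next call is valid with $U=\emptyset$ as well. The same argument applies to every later top bundle.
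\end{proof}

\begin{lemma}\label{lem:time}
Algorithm \textsc{Simulate} runs in $O\big(nK^{k-1}s^2(s+\log K)\log K\big)$ time.
\end{lemma}
\begin{proof}
We first show that in a call on a bundle of length $L$, every margin in the argument $T$ is at most $3L$. For a top bundle the margins are at most $K\le L$, because $0\in D$. A left half receives configurations that are red for a bundle of length $2L$, so their margins are at most $2L$. A right half receives the result of applying $L$ transitions to such configurations, so the margins are at most $3L$.

It follows that the sets $T$, $B$, $T_1$, $T_2$, and the returned set, have margins at most $4L$. Since all calls are valid, each of these sets is contained in some $C_i$. Their counter vectors thus lie in the union of the $k|D|=O(1)$ boxes
\[
\{x\in[-K,K]^k:|x_j-d|\le4L\},\qquad 1\le j\le k,\quad d\in D.
\]
Each box has $O(LK^{k-1})$ integer points. We store a set of configurations as one bit array for each state and box, and record a vector in every box that contains it. Splitting by color, taking unions and shadows, and converting to and from the arrays of the recursive calls then take $O(sLK^{k-1})$ time.

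Since $L<2K$, a table entry occupies $O(L^k)=O(LK^{k-1})$ cells. Line~\ref{line:table} consists of $O(1)$ matrix products of the kind described in Section~\ref{sec:prelim}, so it takes $O(LK^{k-1}s^2(s+\log K))$ time. This also covers the computation of $Z'\cdot M(I_1)$. In Line~\ref{line:merge} we compute one sumset for each box, type, and pair of states. Adding $[-L,L]^k$ to a box gives a box that still has $O(LK^{k-1})$ points, so this line takes $O(s^2LK^{k-1}\log K)$ time. A call with $L=1$ takes $O(s^2K^{k-1})$ time.

Hence a call costs $O(LK^{k-1}s^2(s+\log K))$, apart from its recursive calls. The bundles of any one length have total length $O(n)$, and there are $O(\log K)$ lengths.
\end{proof}

To match a pattern we run a separate simulation, with one counter, for each counted subexpression. Since the simulations are on-line, a match of one subexpression can start a new match of itself or of another at the very next letter. A counted subexpression is \emph{innermost} if it contains no other.

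\begin{theorem}\label{thm:match}
Let $h\ge1$ be fixed. Let $R$ be a pattern of size $m$ and depth at most $h$, whose innermost counted subexpressions have size at most $\mu$, where $1\le\mu\le m$. All prefixes of the text that match $R$ can be found deterministically in
\[
O\big(nmK^{h-1}\mu(\mu+\log K)\log K\big)
\]
time. In particular, flat patterns take $O(nm^2(m+\log K)\log K)$ time.
\end{theorem}
\begin{proof}
Replace $S\{\ell,\infty\}$ by $S\{\ell\}S^*$, or by $S^*$ if $\ell=0$. As $h$ is fixed, the size grows by a constant factor. Then write out every counted subexpression $S\{\ell,u\}$ that is not innermost as $\ell$ copies of $S$ followed by $u-\ell$ copies of $(S|\lambda)$. The result is an equivalent flat pattern of size $m'=O(mK^{h-1})$, whose counted subexpressions have finite bounds and size at most $\mu$.

For each of these subexpressions $P=S\{\ell,u\}$ we define an automaton $A_P$ with one counter. Let $\ell'=0$ if $\lambda\in\calL(S)$, and $\ell'=\ell$ otherwise. A nonempty word is in $\calL(P)$ if and only if it is a concatenation of $x$ nonempty words of $\calL(S)$ for some $\ell'\le x\le u$. The states of $A_P$ are $q_0$ and the class leaves of $S$, and its thresholds are $0$, $\ell'$, and $u$. It reads pairs $(\sigma,b)$, where the bit $b$ tells whether a match of $P$ may begin at this letter. On every pair it may remain in $q_0$ without changing the counter. For every leaf $q$ whose class contains $\sigma$, it also has the following moves.
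\begin{enumerate}
\item[(i)] From $q_0$ to $q$, adding one, if $b=1$ and $q\in\mathrm{First}$.
\item[(ii)] From $p$ to $q$, adding zero, if $(p,q)\in\mathrm{Follow}$.
\item[(iii)] From $p$ to $q$, adding one, if $p\in\mathrm{Last}$, $q\in\mathrm{First}$, and the counter is less than $u$.
\end{enumerate}
It accepts when its state is in Last and the counter is at least $\ell'$. The counter is the number of nonempty factors begun so far, and it stays in $[0,u]$. By the property of Glushkov's construction, $A_P$ accepts $(w_1,b_1)\cdots(w_i,b_i)$ if and only if
\begin{equation}\label{eq:module}
b_{j+1}=1\quad\text{and}\quad w_{j+1}\cdots w_i\in\calL(P)\qquad\text{for some }0\le j<i.
\end{equation}

Now apply Thompson's construction to the flat pattern, treating each counted subexpression $P$ as a leaf. This gives an edge from a state $\alpha_P$ to a state $\beta_P$ that may be traversed by reading any word of $\calL(P)$. If $\lambda\in\calL(P)$, add a parallel edge labeled $\lambda$. Let $Y_i$ be the set of states reachable from the start by reading $w_1\cdots w_i$. This prefix matches $R$ exactly when $Y_i$ contains the final state.

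The set $Y_0$ is the closure of the start state under $\lambda$-edges. Given $Y_{i-1}$, feed the pair $(w_i,b_i)$ to the simulation of each $A_P$, where $b_i=1$ if and only if $\alpha_P\in Y_{i-1}$. Run each simulation until its next report. Collect the states $\beta_P$ of the simulations that report acceptance, and the heads of the class edges that leave $Y_{i-1}$ and contain $w_i$. By Theorem~\ref{thm:correct} and~\eqref{eq:module}, these are exactly the endpoints of the paths that read $w_1\cdots w_i$ and whose last edge reads a nonempty word. Their closure under $\lambda$-edges is therefore $Y_i$.

Outside the simulations we spend $O(m')$ time per letter. If $A_P$ has $s_P$ states, then $s_P\le\mu$ and $\sum_Ps_P\le m'$. By Lemma~\ref{lem:time} with $k=1$, the simulations take $O(nm'\mu(\mu+\log K)\log K)$ time in total. This also covers the $O(m'\mu^2)$ time needed to build the automata.
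\end{proof}

Applying Theorem~\ref{thm:match} to $\Sigma^*R$, where $\Sigma$ is the class of all letters, finds every position at which an occurrence of $R$ ends.

A \emph{$k$-counter machine} is a nondeterministic one-way finite automaton with $k$ counters that it can increment, decrement, and test for zero. It is \emph{quasi-real-time} if it makes at most a constant number of consecutive moves without reading a letter. A \emph{one-counter language} is the language of a $1$-counter machine, with no such restriction. Ginsburg, Goldstine, and Greibach~\cite{GGG75} showed that the one-counter languages form a uniformly erasable family. In particular, each of them is accepted by a quasi-real-time $1$-counter machine.

\begin{corollary}\label{cor:counter}
The language of any fixed quasi-real-time $k$-counter machine can be recognized deterministically in $O(n^k\log^2n)$ time. Every one-counter language can be recognized in $O(n\log^2n)$ time.
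\end{corollary}
\begin{proof}
Let $c$ bound the number of consecutive moves that read no letter. Insert $c$ blanks before each letter and at the end of the text. On a blank, let the machine either make such a move or do nothing. The result is a counter automaton with $D=\{0\}$ and $s=O(1)$, running on a text of length $n'=O(n)$. Apply Theorem~\ref{thm:correct} and Lemma~\ref{lem:time} with $K=n'+1$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}
The \emph{$k$-Cycle Hypothesis}~\cite{AHR19,LV20} states that for every $\epsilon>0$ there is a length $g$ such that no algorithm, even a randomized one, detects a simple cycle of length $g$ in a directed graph $(V,E)$ in $O(|E|^{2-\epsilon})$ time. We use this hypothesis and SETH. We do not use the 3SUM and APSP hypotheses, which were recently refuted~\cite{AV26}.

Let $\Sigma=\{\lt a,\lt b,\lt c,\lt d,\lt e,\lt f,\#\}$. For $N\ge2$ define
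\begin{align*}
H_N&=\Big((\lt{ab}^*)\{N\}\,\lt a\ \Big|\ (\lt{ba}^*)\{N\}\,\lt b\ \Big|\ \lt c^*(\lt c|\lt d)\ \Big|\ \lt e\Big)\ \Sigma\{N-1\},\\
R_{N,r}&=(\lt e\mid\lt f\mid H_N)\{r\}.
\end{align*}
The patterns $R_{N,r}$ have depth two and differ only in their bounds. The inner counters will follow a walk in a graph that is encoded in the text. The outer counter will check that the walk is closed, in the way that Potechin and Shallit~\cite{PS20} detect triangles with unary automata.

Our texts consist of \emph{rows} of $N$ letters, whose \emph{columns} are numbered $1,\ldots,N$. Rows are grouped into \emph{stages} of two kinds, and each stage defines a relation on the columns.
\begin{itemize}
\item A \emph{sorting stage} has three rows $X\bar XY$. Here $X\in\{\lt a,\lt b\}^N$, the row $\bar X$ is $X$ with the two letters exchanged, and $Y$ is $X$ sorted so that the $\lt a$'s come first. For each of the two letters and each $z$, the stage relates the column of the $z$th occurrence in $X$ to the column of the $z$th occurrence in $Y$.
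\item A \emph{sliding stage} has one row $X\in\{\lt c,\lt d,\#\}^N$ that does not end in $\lt c$. It relates $i$ to $j$ if $i\le j$ and $X_i\cdots X_j$ matches $\lt c^*(\lt c|\lt d)$.
\end{itemize}

\begin{lemma}\label{lem:stages}
Let $W_1,\ldots,W_t$ be stages and let $r=N+t+1$. The text $\lt e^{N-1}\lt d\,W_1\cdots W_t\,\lt f^N$ matches $R_{N,r}$ if and only if the composition of the relations of $W_1,\ldots,W_t$ relates some column to itself.
\end{lemma}
\begin{proof}
Call a factor of the text a \emph{piece} if it matches $\lt e\mid\lt f\mid H_N$. We claim that the pieces starting at column $i$ of the first row of a stage are exactly the factors that end just before column $j$ of the row following the stage, for the columns $j$ related to $i$.

Consider a sorting stage in which $X_i$ is the $z$th $\lt a$ of $X$. The case of $\lt b$ is symmetric. The piece must begin with a match of $(\lt{ab}^*)\{N\}\lt a$, that is, a word over $\{\lt a,\lt b\}$ that starts and ends with $\lt a$ and has $N+1$ occurrences of $\lt a$. Since $X\bar X$ has exactly $N$ occurrences of $\lt a$, there is exactly one such word, and it ends at the $z$th $\lt a$ of $Y$. In a sliding stage the piece must begin with a match of $\lt c^*(\lt c|\lt d)$. This match cannot leave the row, because the row does not end in $\lt c$. In both cases the first part of the piece can end in precisely the related columns $j$ of the last row of the stage. The remaining $N-1$ letters end just before column $j$ of the next row, which proves the claim.

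Now consider a partition of the text into pieces. It begins with $i-1$ single letters $\lt e$, for some $1\le i\le N$, followed by a piece of length $N$ that ends just before column $i$ of the second row. Every such $i$ is possible. By the claim, the partition continues with one piece for each stage and arrives at column $j$ of the last row. Here $j$ can be any column related to $i$ by the composition, and no other. The partition ends with $N-j+1$ single letters $\lt f$. The number of pieces is
\[
(i-1)+1+t+(N-j+1)=r+i-j,
\]
which equals $r$ exactly when $i=j$.
\end{proof}

\begin{theorem}\label{thm:nested}
Let $\gamma\ge1$. Suppose that texts of length $n$ can be matched against the patterns $R_{N,r}$ with $N,r\le n$ in $O(n^\gamma)$ time. Then, for every fixed $g\ge3$, a simple cycle of length $g$ in a directed graph can be detected with bounded error in $O((|E|\log|E|)^\gamma)$ time. Under the $k$-Cycle Hypothesis, $\gamma\ge2$.
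\end{theorem}
\begin{proof}
Assume that the graph has no isolated vertices. As in color-coding~\cite{AYZ95}, give each vertex a random color modulo $g$, and keep only the edges along which the color increases by one. Every closed walk of length $g$ is now a simple cycle, and a given cycle of length $g$ survives with probability $g^{1-g}$. With a constant number of repetitions, it suffices to detect a closed walk of length $g$.

Identify the columns with the vertices and the surviving edges, so that $N=O(|E|)$. Each of the following relations is a composition of $O(\log N)$ stages.
\begin{enumerate}
\item[(i)] \emph{Any permutation $\pi$ of the columns.} Give column $i$ the key $\pi(i)-1$ and run binary radix sort, starting from the least significant bit. Each pass is a stable partition by one bit. This is the relation of a sorting stage with $\lt a$ for $0$ and $\lt b$ for $1$.
\item[(ii)] \emph{The identity restricted to a set of columns.} Use a sliding stage with $\lt d$ in these columns and $\#$ elsewhere.
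\item[(iii)] \emph{For a partition of the columns into ordered groups, the relation that takes each column to itself and to all later columns of its group.} Make the groups consecutive by~(i). Use a sliding stage that contains $\lt c^{z-1}\lt d$ for each group of size $z$. Then undo the permutation by~(i).
\end{enumerate}
Compose five such relations. First restrict to the vertices. Next apply~(iii), with each group consisting of a vertex followed by its outgoing edges. Restrict to the edges. Apply~(iii) again, with each group consisting of the incoming edges of a vertex followed by that vertex. Finally restrict to the vertices. The first three relations take a vertex exactly to its outgoing edges, and the last two take an edge exactly to its head. The composition is thus the adjacency relation.

Repeat these stages $g$ times. The resulting composition relates a column to itself if and only if there is a closed walk of length $g$. Lemma~\ref{lem:stages} turns this into one matching instance, whose text has length $n=O(N\log N)$ and is built in $O(N\log N)$ time. If there are $t$ stages, then $n\ge N(t+2)\ge r\ge N$, as required.
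\end{proof}

For patterns of constant size and depth two, Theorem~\ref{thm:match} gives $O(nK\log^2K)$ time, which is $O(n^2\log^2n)$. Under the hypothesis, Theorem~\ref{thm:nested} excludes both $O(n^{2-\epsilon})$ and $O(nK^{1-\epsilon})$ for every $\epsilon>0$.

We turn to Corollary~\ref{cor:counter}, which is near-linear for $k=1$. For larger $k$ we use a theorem of Abboud et al.~\cite{ABHS22}: under SETH, Subset Sum with $N$ items and target $t$ cannot be solved in $t^{1-\epsilon}N^{O(1)}$ time for any $\epsilon>0$. We split numbers into digits, as is standard in lower bounds for integer programs~\cite{JR23}.

\begin{theorem}\label{thm:seth}
For every $k\ge2$ there is a $k$-counter machine that reads a letter in every move and whose language, under SETH, cannot be recognized in $O(n^{k-\epsilon})$ time for any $\epsilon>0$.
\end{theorem}
\begin{proof}
The alphabet is $\{\lt a_1,\ldots,\lt a_k,\lt b_1,\ldots,\lt b_k,\#\}$. On $\#$ the machine chooses one of two states, \emph{take} or \emph{skip}. On $\lt a_j$ it increments counter $j$ if its state is take, and does nothing otherwise. On $\lt b_j$ it decrements counter $j$. It accepts if all counters end at zero.

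Consider a Subset Sum instance with $N$ items, each at most the target $t$. Let $\rho=\lfloor t^{1/k}\rfloor+1$ and write every item as a vector of $k$ digits in base $\rho$. A subset sums to $t$ if and only if its digit vectors sum to some $z\in\{0,\ldots,N\rho-1\}^k$ with $\sum_jz_j\rho^{j-1}=t$. In such a vector $z_1,\ldots,z_{j-1}$ determine $z_j$ modulo $\rho$. So there are at most $N^k$ such vectors, and they can be listed in $O(N^k)$ time.

For each $z$, form a text with a block $\#\lt a_1^{x_1}\cdots\lt a_k^{x_k}$ for the digit vector $x$ of each item, followed by $\lt b_1^{z_1}\cdots\lt b_k^{z_k}$. It has length $O(N\rho)$, and it is accepted exactly when some subset of the digit vectors sums to $z$. We may assume $\epsilon\le1$. An $O(n^{k-\epsilon})$ time recognizer would then solve Subset Sum in $O(N^k(N\rho)^{k-\epsilon})=t^{1-\epsilon/k}N^{O(1)}$ time, contradicting SETH.
\end{proof}

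\section{Conclusions}
\label{sec:concl}
Recursive bundling matches every flat pattern in time linear in the text and polynomial in the written length of the pattern. Under the $k$-Cycle Hypothesis this is impossible once counting is nested. The same algorithm recognizes real-time $k$-counter languages with exponent $k$, which is optimal under SETH.

Three questions remain. The first is whether the logarithmic factors in $K$ can be removed. By~\eqref{eq:example}, this would give a deterministic linear-time test for $r\in X_1\oplus\cdots\oplus X_t$ from the characteristic strings of the sets, and we do not know such a test even for $t=3$. The second is whether the dependence on $m$ can be made linear when the counted subexpressions are large. The third is to determine the exponent of $n$ for patterns of depth three or more.

\end{document}
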